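# Electronic energy transfer: reference-free reconstruction of the vibronic wavefunction by nonlinear wavepacket interferometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Energy transfer in a dimer entangles the electronic excitation with the nuclei. We prove that, for a generic dimer, three ideal four-pulse interferograms of a randomly oriented sample determine this entangled wavefunction completely. They also determine the ground surface, both excited surfaces, their coordinate-dependent coupling, and the number of active modes. No potential surface or reference wavepacket has to be known. The surfaces may be anharmonic and the coupling may have any strength. The proof is constructive: the signal gives matrices of the electronic energy gaps, and commutators of these matrices give the nuclear coordinates.

## I. Introduction

This study asks how much a nonlinear optical signal reveals about coupled electronic and nuclear motion. Kilin, Cina and Prezhdo [1], following Ref. [2], proposed four-pulse wavepacket interferometry as an amplitude-level probe of energy transfer. For an oriented dimer with two displaced harmonic modes, they isolated the overlap of a transferred wavepacket with reference wavepackets. They showed that different site energies give different interferograms. They did not invert the signal, and they left disoriented samples for later work.

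Existing wavepacket inversions rely on a known surface. Humble and Cina [3] recover a target from its overlaps with known reference packets. Shapiro and co-workers [4] extract excited potentials using the eigenfunctions of a known potential.

The closest result is that of Avisar and Tannor [5,6]. They reconstruct a wavepacket on a single unknown excited surface, bound or dissociative, when the ground surface is known. Their expansion coefficients are found up to one sign each. In Ref. [5] the uniqueness of the correct choice among the $2^N$ sign patterns rests on a plausibility argument.

For coupled chromophores, isotropic interferometry signals have been calculated [7], and tomography has been developed for the reduced electronic state [8]. Recent work constructs entanglement witnesses [9] and fits parameters within a prescribed dimer model [10]. To our knowledge, it has not been shown that the signal fixes the full vibronic state on coupled surfaces.

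We prove this for bound surfaces. The result needs no reference surface, oriented sample, expansion in the coupling, or search over signs. It allows any number of modes and degenerate ground-state vibrational levels.

Section II defines the model and states the theorem. Section III reduces the signal to a single pathway. Section IV builds the molecular operators from it. Section V gives the wavefunction, proves uniqueness, and shows that the hypotheses are generic. Section VI collects the findings and their limits.

## II. Model

### A. Dimer with arbitrary surfaces

Set $\hbar=1$ and let $q\in\mathbb R^f$ be mass-weighted nuclear coordinates. The ground-state and one-exciton Hamiltonians are

$$
h=-\tfrac12\nabla^2+v_0(q),\qquad H=h+V(q),\qquad
V=\begin{pmatrix}V_{aa}(q)&J(q)\\ J(q)&V_{bb}(q)\end{pmatrix}. \tag{1}
$$

The matrix acts on the donor and acceptor states $|a\rangle,|b\rangle$. The doubly excited state is left unspecified.

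Let $\mathcal O$ be the real-analytic functions on $\mathbb R^f$ that grow at most polynomially, together with each of their derivatives. We take $v_0$ and the entries of $V$ in $\mathcal O$. We also require $v_0$ and $v_0+V$ to be bounded below by $c|q|^r-C$ for some $c,r>0$.

We use the following standard properties of such operators [11].

- Both $h$ and $H$ have discrete spectrum and are essentially self-adjoint on the Schwartz space $\mathcal S$.
- For either operator, $\mathcal S$ is the common domain of all its powers. This follows from weighted energy estimates and elliptic regularity.
- The ground state $\psi_0$ of $h$ is nondegenerate and strictly positive. We set its energy to zero and write $|j,0\rangle=|j\rangle\psi_0$.
- Multiplication by $V$, or by a function in $\mathcal O$, preserves $\mathcal S$ and is essentially self-adjoint there.

Denote the spectral projectors of $h$ by $P_\gamma$, with $\gamma\ge0$, and those of $H$ by $Q_E$. They are zero off the spectrum. The eigenvectors $|\nu\rangle$ of $H$, with energies $E_\nu$, are chosen real.

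The transition dipoles $\vec\mu_a,\vec\mu_b$ are real and independent of $q$. For a polarization $\vec e$ and a nuclear state $\chi$, define

$$
M(\vec e)\chi=\sum_j(\vec\mu_j\cdot\vec e)\,|j\rangle\chi,\qquad
\Theta_{jk}=\vec\mu_j\cdot\vec\mu_k,\qquad
\vec p_\nu=\sum_j\vec\mu_j\langle j,0|\nu\rangle . \tag{2}
$$

Thus $\vec p_\nu$ is the dipole of absorption line $\nu$. Summing over Cartesian polarizations gives $\sum_\alpha M_\alpha M_\alpha^\dagger=\Theta$. The state to be reconstructed is

$$
|\Psi(t)\rangle=e^{-iHt}M(\vec e)\psi_0
=\sum_\nu(\vec p_\nu\cdot\vec e)\,e^{-iE_\nu t}|\nu\rangle
=\sum_j|j\rangle\,\Psi_j(q,t). \tag{3}
$$

### B. Output variables

The dimer starts in its vibronic ground state. Four impulsive pulses $I=A,B,C,D$ arrive with successive delays $t_p,t_w,t_d>0$. Pulse $I$ acts as

$$
\exp\!\big[i\kappa_I(e^{i\phi_I}\mu_I^++e^{-i\phi_I}\mu_I^-)\big],
$$

where $\mu_I^\pm$ raise and lower the exciton number. On the ground manifold, $\mu_I^+=M_I\equiv M(\vec e_I)$.

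Let $N_0,N_1,N_2$ be the final populations of the three manifolds. The total fluorescence is proportional to

$$
N_1+\eta N_2=1-N_0+(\eta-1)N_2,
$$

where $\eta$ is the relative yield of the doubly excited state. If two excitons annihilate to one before emission, then $\eta=1$ and the fluorescence measures $N_0$ [12]. Two detection channels with different known $\eta$ also give $N_0$.

Our signal $S_{DCBA}(t_d,t_w,t_p)$ is the coefficient of

$$
\kappa_A\kappa_B\kappa_C\kappa_D\,e^{i(\phi_A-\phi_B+\phi_C-\phi_D)}
$$

in $N_0$, isolated by phase cycling. The sample consists of identical dimers with fixed, uniformly distributed orientations. The data are the averaged signals $\bar S_1,\bar S_2,\bar S_3$ for the laboratory polarizations $xxyy$, $xyxy$ and $xyyx$.

### C. Conditions and main statement

Three changes of description leave the data unchanged:

- a Euclidean motion of $q$;
- a constant orthogonal change of the basis $|a\rangle,|b\rangle$;
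- a common rotation of the dipoles.

Dimers related by these changes are called *equivalent*.

Write $\Gamma(u,v)=\nabla u\cdot\nabla v$. Let $\mathcal U\subset\mathcal O$ be the smallest real algebra that contains $1$ and the entries of $V$, is closed under $\Gamma$, and contains $\Gamma(\ell,v_0)$ for each of its affine members $\ell$. We impose two conditions.

**(C1)** The matrix $\Theta$ has eigenvalues $\theta_+>\theta_->0$. The levels of $H$ are nondegenerate, and $\vec p_\nu\cdot\vec p_\lambda\neq0$ for all $\nu,\lambda$.

**(C2)** Some $f$ functions $u_1,\dots,u_f\in\mathcal U$ have linearly independent gradients at some point.

The requirement on $\Theta$ holds whenever the dipoles are neither parallel nor perpendicular, as in Ref. [1]. The rest of (C1) says that no line is dark and that no two lines coincide or are exactly perpendicular. For harmonic $v_0$ and affine $V$, (C2) says that no mode decouples from the electronic transitions.

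> **Theorem.** Let a dimer with $f$ modes satisfy (C1) and (C2).
>
> (i) The functions $\bar S_1,\bar S_2,\bar S_3$ determine $f$, $v_0(q)$, $V(q)$, the dipoles and the wavefunctions $\Psi_j(q,t)$, up to equivalence.
>
> (ii) Every dimer with at most $f$ modes and the same three signals is equivalent to the given one, whether or not it is assumed to satisfy (C1) and (C2).

The bound on the number of modes in (ii) is needed, since an uncoupled mode can always be added without changing the signal. The proof occupies Secs. III, IV, V A and V B.

## III. Dynamics

The results of this section hold for every dimer of Sec. II A.

### A. Two surviving pathways

In the selected term each pulse acts once. Pulses $A$ and $C$ either raise the ket or lower the bra. Pulses $B$ and $D$ either lower the ket or raise the bra. Both sides begin and end in the ground manifold, which leaves two possibilities:

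- all four pulses act on the ket (bleach);
- $A,D$ act on the ket and $B,C$ on the bra (stimulated emission).

Neither pathway visits the doubly excited state, and both have coefficient $+1$. Define

$$
F_{4321}(t_3,t_2,t_1)=\langle\psi_0|M_4^\dagger e^{-iHt_3}M_3\,e^{-iht_2}M_2^\dagger e^{-iHt_1}M_1|\psi_0\rangle .
$$

Then, to all orders in $J$,

$$
S_{DCBA}=F_{DCBA}(t_d,t_w,t_p)+F_{BCDA}(-t_w,-t_d,t_p+t_w+t_d). \tag{4}
$$

The coefficient of $e^{-i(E't_3+\gamma t_2+Et_1)}$ in $F$ is the real number

$$
m_{4321}(E',\gamma,E)=\langle\psi_0|M_4^\dagger Q_{E'}M_3P_\gamma M_2^\dagger Q_EM_1|\psi_0\rangle
=m_{1234}(E,\gamma,E'). \tag{5}
$$

Since the spectra are discrete, $S$ is a uniform limit of finite sums of exponentials. Its coefficient $s(E',\gamma,E)$ of $e^{-i(E't_d+\gamma t_w+Et_p)}$ is therefore a long-time Fourier average over positive delays. Equation (4) gives

$$
s_{DCBA}(E',\gamma,E)=m_{DCBA}(E',\gamma,E)+m_{BCDA}(E-\gamma,E-E',E). \tag{6}
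$$

### B. Orientational average

Define the contractions

$$
s^{(1)}=\sum_{\alpha\beta}s_{\alpha\alpha\beta\beta},\qquad
s^{(2)}=\sum_{\alpha\beta}s_{\alpha\beta\alpha\beta},\qquad
s^{(3)}=\sum_{\alpha\beta}s_{\alpha\beta\beta\alpha},
$$

and likewise $m^{(k)}$. Rotational averaging preserves them. The averaged tensor is a sum of the three products of Kronecker symbols, whose coefficients are the measured amplitudes $\bar s_1,\bar s_2,\bar s_3$ [13]. Contracting it gives

$$
s^{(k)}=6\bar s_k+3(\bar s_1+\bar s_2+\bar s_3). \tag{7}
$$

Equation (6) becomes

$$
s^{(k)}(E',\gamma,E)=m^{(k)}(E',\gamma,E)+m^{(4-k)}(E-\gamma,E-E',E). \tag{8}
$$

### C. Separation of the pathways

Sorting pathways by their frequencies is familiar from the analysis of vibrational beats [14]. Equation (8) can be solved exactly, even where frequencies coincide.

1. If $E'>E$, the last term vanishes because $h\ge0$. Hence $m^{(k)}=s^{(k)}$.
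2. If $E'<E$, use the symmetry $m^{(k)}(E',\gamma,E)=m^{(k)}(E,\gamma,E')$ from Eq. (5).
3. If $E'=E$ and $\gamma>0$, the last term is $m^{(4-k)}(E-\gamma,0,E)$, which is known from case 2.
4. If $E'=E$ and $\gamma=0$, introduce the positive semidefinite matrix $(T_E)_{\alpha\beta}=\langle\psi_0|M_\alpha^\dagger Q_EM_\beta|\psi_0\rangle$. Then

$$
m^{(2)}=m^{(3)}=\operatorname{tr}T_E^2=\tfrac12s^{(2)},\qquad
m^{(1)}=(\operatorname{tr}T_E)^2=s^{(1)}-\tfrac12s^{(2)}. \tag{9}
$$

The data thus determine all three invariants $m^{(k)}$ of the bleach pathway.

## IV. Static features

We now assume (C1) and (C2). The levels $E_\nu$ are the values of $E$ with $\operatorname{tr}T_E>0$. Hence $H$ is known as a diagonal matrix, and $\mathcal S$ is known as the common domain of its powers. We construct the other operators in this eigenbasis, starting from

$$
m^{(3)}(E_\lambda,\gamma,E_\nu)=(\vec p_\lambda\cdot\vec p_\nu)\,\langle\lambda|\Theta P_\gamma|\nu\rangle . \tag{10}
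$$

### A. Transition dipoles

At $\gamma=0$, Eq. (10) equals $(\vec p_\lambda\cdot\vec p_\nu)^2$. Its diagonal gives the lengths $|\vec p_\nu|$. All $\vec p_\nu$ lie in the plane of the two dipoles. If $\varphi_\nu$ are their polar angles in that plane, then

$$
\cos2(\varphi_\nu-\varphi_\lambda)=\frac{2(\vec p_\lambda\cdot\vec p_\nu)^2}{|\vec p_\lambda|^2|\vec p_\nu|^2}-1 .
$$

This is the Gram matrix of the unit vectors $(\cos2\varphi_\nu,\sin2\varphi_\nu)$, so it fixes them up to a common orthogonal map. The $\vec p_\nu$ are therefore fixed up to a common rotation in space and individual signs. The signs are conventions for the vectors $|\nu\rangle$ and may be chosen freely.

Let $|\pm\rangle$ be real unit eigenvectors of $\Theta$, and put $\vec\mu_\pm=\sum_j\langle j|\pm\rangle\vec\mu_j$. These dipoles are orthogonal, with squared lengths $\theta_\pm$. By completeness,

$$
\sum_\nu\vec p_\nu\vec p_\nu^{\,T}=\vec\mu_+\vec\mu_+^{\,T}+\vec\mu_-\vec\mu_-^{\,T},\qquad
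|\pm,0\rangle=\sum_\nu\frac{\vec p_\nu\cdot\vec\mu_\pm}{\theta_\pm}\,|\nu\rangle . \tag{11}
$$

The first relation gives $\vec\mu_\pm$, up to the sign conventions for $|\pm\rangle$. The second then gives the two Franck–Condon states.

### B. Ground-state Hamiltonian and energy gaps

Dividing Eq. (10) by $\vec p_\lambda\cdot\vec p_\nu$ gives the full matrix of $\Theta P_\gamma$. From these matrices we obtain

$$
\Theta=\sum_\gamma\Theta P_\gamma,\qquad
h=\Theta^{-1}\sum_\gamma\gamma\,\Theta P_\gamma,\qquad
V=H-h . \tag{12}
$$

The electronic projectors are $\Pi_+=(\Theta-\theta_-)/(\theta_+-\theta_-)$ and $\Pi_-=1-\Pi_+$.

Only spectral projectors of $h$ occur here. The signs and degeneracies of its eigenfunctions play no role.

### C. Electronic exchange operator

To separate electrons from nuclei we still need $X=|+\rangle\langle-|+|-\rangle\langle+|$. The known off-diagonal part of $V$ is

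$$
\Pi_+V\Pi_-+\Pi_-V\Pi_+=w(q)X,\qquad w=V_{+-}.
$$

The function $w$ is not identically zero. Otherwise each $|\nu\rangle$ would lie in one of the two sectors, and lines from different sectors would be perpendicular, contrary to (C1). Being analytic, $w$ is nonzero almost everywhere.

The operator $Z=\operatorname{sgn}(wX)=\operatorname{sgn}(w)X$ is thus known and unitary. The scalar function $\operatorname{sgn}w$ commutes with $V$, so

$$
H^\sharp\equiv h+ZVZ=XHX .
$$

Consequently,

$$
X\,e^{-iHt}|\pm,0\rangle=e^{-iH^\sharp t}|\mp,0\rangle . \tag{13}
$$

Every level of $H$ is nondegenerate and overlaps at least one of $|\pm,0\rangle$. The vectors $e^{-iHt}|\pm,0\rangle$ therefore span a dense subspace, and Eq. (13) determines $X$.

With $\Pi_\pm$ and $X$ known, the one-exciton space factors into electronic and nuclear parts. On the nuclear part we know $\psi_0$, $h$ and the three entries of $V$. At this stage they are abstract operators, with no coordinate representation.

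### D. Commutators as gradients

For $u,v\in\mathcal O$ and affine $\ell$, direct calculation on $\mathcal S$ gives

$$
[u,h]=\nabla u\cdot\nabla+\tfrac12\nabla^2u,\qquad
[u,[h,v]]=\Gamma(u,v),\qquad
[h,[h,\ell]]=\Gamma(\ell,v_0). \tag{14}
$$

We also need a classical fact: *a smooth function $u$ on $\mathbb R^f$ with constant $|\nabla u|$ is affine.* To see this, differentiate $|\nabla u|^2$, which gives $(\operatorname{Hess}u)\nabla u=0$. The gradient flow is then $q\mapsto q+t\nabla u(q)$, and it is a diffeomorphism for every real $t$. Hence $\det(1+t\operatorname{Hess}u)$ never vanishes, so the symmetric Hessian is zero.

Affine members of $\mathcal U$ are thus recognized by $[\ell,[h,\ell]]$ being a multiple of the identity. By Eq. (14), every element of $\mathcal U$ can be built as an operator. By (C2), $f$ is the largest size of a nonzero determinant $\det\Gamma(u_i,u_j)$ with $u_i\in\mathcal U$.

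Fix $f$ such functions, and set

$$
G_{ij}=\Gamma(u_i,u_j),\qquad \mathcal D=\det G,\qquad K_i=[u_i,h].
$$

With $G^{\rm adj}$ the adjugate matrix, define

$$
R=\mathcal Dh+h\mathcal D+\sum_{ij}K_i\,G^{\rm adj}_{ij}\,K_j . \tag{15}
$$

We claim that $R$ is multiplication by a function. The square Jacobian matrix $B_{ik}=\partial_ku_i$ satisfies $G=BB^T$, and hence $B^TG^{\rm adj}B=\mathcal D\,\mathbb 1$. The sum in Eq. (15) therefore has second-order part $\mathcal D\nabla^2$, which cancels that of the first two terms.

What remains is real, symmetric and of order at most one. Transposition reverses the sign of a first-order part, so that part vanishes too. Thus

$$
R=2\mathcal D\,v_0+R_0\in\mathcal O, \tag{16}
$$

where $R_0$ is Eq. (15) evaluated with $h$ replaced by $-\frac12\nabla^2$.

### E. Separation of nuclear configurations

Let $\hat{\mathcal U}$ be the algebra generated by $\mathcal U$ and $R$ and closed under $\Gamma$. It is spanned by countably many functions, all of them known as operators.

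**Claim.** If $\mathcal D(q)\ne0$ and every function in $\hat{\mathcal U}$ has the same value at $q$ and $q'$, then $q=q'$.

*Proof.* We have $\mathcal D(q')\neq0$ as well, so $u=(u_1,\dots,u_f)$ is an analytic coordinate system near both points. Let $\rho$ be the local map with $\rho(q)=q'$ and $u\circ\rho=u$. For $v\in\hat{\mathcal U}$,

$$
\frac{\partial v}{\partial u_i}=\frac1{\mathcal D}\sum_jG^{\rm adj}_{ij}\,\Gamma(u_j,v).
$$

By induction, every $u$-derivative of $v$ is an element of $\hat{\mathcal U}$ divided by a power of $\mathcal D$. The Taylor series of $v$ at the two points therefore coincide, and $v\circ\rho=v$ near $q$.

In particular $G\circ\rho=G$. Since $G^{-1}$ is the Euclidean metric in the coordinates $u$, the map $\rho$ is a local isometry. It is therefore the restriction of a Euclidean motion. By analyticity, $v\circ\rho=v$ on all of $\mathbb R^f$.

So $\rho$ preserves $V$, $\mathcal D$ and $R$. It also preserves $R_0$, which is built from the $u_i$ and $\nabla^2$ alone. By Eq. (16) it preserves $v_0$, and hence $\psi_0$.

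Composition with $\rho$ is then a unitary operator that commutes with $H$ and fixes $|\pm,0\rangle$. It fixes the dense subspace used in Eq. (13), so it is the identity. Therefore $q'=q$. ∎

The zero set of $\mathcal D$ has measure zero. The data have thus produced a complete set of commuting observables for the nuclear position.

That a geometry is fixed by a Laplace-type operator together with the algebra of position functions is an idea from spectral geometry [15]. Iterated gradients are used in a related way in the theory of gradient control systems [16]. Here the algebra is not given, and has been generated from the optical signal.

## V. Detection

### A. Reconstruction of the wavefunction

Let $\iota(q)$ be the sequence of values of a countable spanning set of $\hat{\mathcal U}$. The map $\iota$ is continuous and one-to-one on $\{\mathcal D\ne0\}$, which is a countable union of compact sets. Hence there is a Borel map $\Phi$ with

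$$
q=\Phi(\iota(q))\quad\text{almost everywhere.} \tag{17}
$$

So the position operators are functions of the known commuting operators. Choose real functions $\hat q_1,\dots,\hat q_f$ of those operators that preserve $\mathcal S$ and satisfy

$$
[\hat q_i,[h,\hat q_j]]=\delta_{ij}. \tag{18}
$$

The true coordinates are one solution. Any solution is smooth, because $\hat q_i\psi_0\in\mathcal S$, and it has orthonormal gradients. By Sec. IV D it is affine, so it differs from the true coordinates by a Euclidean motion.

Solving Eq. (18) means finding Cartesian coordinates for the known flat metric $G^{-1}$. Locally these are the functions with vanishing covariant Hessian, which is a linear condition. For one mode and a monotonic gap $u$, the solution is $q=\int du/\sqrt{G(u)}$.

Fourier inversion now gives the wavefunction, for $j=\pm$:

$$
\boxed{\;\psi_0(q)\,\Psi_j(q,t)=\int\!\frac{d^fk}{(2\pi)^f}\,e^{ik\cdot q}\sum_\nu\langle j,0|e^{-ik\cdot\hat q}|\nu\rangle\,(\vec p_\nu\cdot\vec e)\,e^{-iE_\nu t}\;} \tag{19}
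$$

Applying the same transform to $|j,0\rangle$ in place of $|\Psi(t)\rangle$ gives $\psi_0^2$, and then $v_0=\nabla^2\psi_0/(2\psi_0)$. Applying it to $V|l,0\rangle$ gives $\psi_0^2V_{jl}$. This proves part (i).

The electron–nuclear entanglement follows from the eigenvalues of the matrix $\int\Psi_j\Psi_l^*\,dq$. If $J$ is constant and $V_{aa}-V_{bb}$ is not, the site basis is recovered too. Up to order and signs, it is the only basis in which the off-diagonal element of $V$ is constant.

### B. Uniqueness among all dimers

Let a second dimer, marked by tildes, have $\tilde f\le f$ modes and the same data. By Sec. III it has the same invariants $m^{(k)}$.

*Matching the lines.* For the first dimer, $(\operatorname{tr}T_E)^2=\operatorname{tr}T_E^2$. By Eq. (9), each $\tilde T_E$ then has rank at most one, and it is nonzero exactly when $E=E_\nu$. Hence

$$
\tilde Q_{E_\nu}\tilde M(\vec e)\tilde\psi_0=(\tilde{\vec p}_\nu\cdot\vec e)\,|\tilde\nu\rangle
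$$

for a single real unit eigenvector $|\tilde\nu\rangle$. Equation (10) holds with these vectors. By the argument of Sec. IV A, a rotation and a choice of signs give $\tilde{\vec p}_\nu=\vec p_\nu$ and $\tilde{\vec\mu}_\pm=\vec\mu_\pm$.

Define the isometry $\mathcal W|\nu\rangle=|\tilde\nu\rangle$, which is not yet known to be onto. It intertwines $H$ with $\tilde H$. By Eq. (11) it maps $|\pm,0\rangle$ to their counterparts. By Eq. (10),

$$
\mathcal W^\dagger\tilde\Theta\tilde P_\gamma\mathcal W=\Theta P_\gamma . \tag{20}
$$

*Matching the operators.* Suppose $\tilde P$ and $P=\mathcal W^\dagger\tilde P\mathcal W$ are both orthogonal projectors. Expanding $\|(\tilde P\mathcal W-\mathcal WP)\chi\|^2$ gives zero, so $\tilde P\mathcal W=\mathcal WP$.

Summing Eq. (20) over $\gamma$ shows that this applies to $\Pi_\pm$. Cancelling $\Theta$ then shows that it applies to each $P_\gamma$. So $\mathcal W$ intertwines $\Pi_\pm$, $h$ and $V$, and it maps $\mathcal S$ into $\tilde{\mathcal S}$.

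Intertwining extends from an operator essentially self-adjoint on $\mathcal S$ to its bounded Borel functions. Therefore $\mathcal W$ intertwines $wX$ and $Z$. In particular $\tilde w\not\equiv0$, so Eq. (13) holds for both dimers, and $\mathcal W$ intertwines $H^\sharp$. By Eq. (13) it intertwines $X$.

It follows that $\mathcal W=1\otimes W$ for a nuclear isometry $W$ with

$$
W\psi_0=\tilde\psi_0,\qquad Wh=\tilde hW,\qquad WV_{jl}=\tilde V_{jl}W . \tag{21}
$$

*Matching the functions.* Call $\tilde u\in\tilde{\mathcal O}$ a partner of $u\in\mathcal O$ if $Wu=\tilde uW$ on $\mathcal S$. By Eqs. (14) and (21), the functions with partners form an algebra that is closed under $\Gamma$ and contains the $V_{jl}$.

Suppose an affine $\ell$ has a partner. Then $\Gamma(\tilde\ell,\tilde\ell)\tilde\psi_0$ is a constant multiple of $\tilde\psi_0$, so $\tilde\ell$ is affine. By Eq. (14), $\Gamma(\ell,v_0)$ has a partner. Thus every element of $\mathcal U$ has one.

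Since $\tilde{\mathcal D}\tilde\psi_0=W\mathcal D\psi_0\neq0$, the $f$ functions $\tilde u_i$ have independent gradients somewhere. Hence $\tilde f=f$. Equation (15) then defines a multiplication operator for the second dimer as well, and it is a partner of $R$. So every element of $\hat{\mathcal U}$ has a partner.

*Matching the coordinates.* Let $\tilde\iota$ be the sequence of partners of $\iota$, and put $\xi=\Phi\circ\tilde\iota$. The isometry $W$ intertwines the joint spectral projectors of the two sequences. By Eq. (17),

$$
W(g\chi)=(g\circ\xi)\,W\chi \tag{22}
$$

for bounded Borel $g$. By truncation this holds whenever $\chi$ and $g\chi$ are square integrable.

In particular $\xi_i\tilde\psi_0=W(q_i\psi_0)\in\tilde{\mathcal S}$, so $\xi$ can be taken smooth. Applying $W$ to $[q_i,[h,q_j]]\psi_0=\delta_{ij}\psi_0$ gives $\nabla\xi_i\cdot\nabla\xi_j=\delta_{ij}$. Hence $\xi$ is a Euclidean motion.

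Taking norms in Eq. (22) with $\chi=\psi_0$ gives $\tilde\psi_0=\psi_0\circ\xi$. The vectors $g\psi_0$ are dense, so $W$ is composition with $\xi$. Equation (21) now reads

$$
\tilde v_0=v_0\circ\xi,\qquad \tilde V=V\circ\xi .
$$

This proves part (ii). ∎

The same proof covers a single excited surface whose levels are nondegenerate and bright and which satisfies (C2). Then $\Theta$ is a number and Sec. IV C is not needed. For such bound surfaces this establishes the uniqueness used in Ref. [5], up to a Euclidean motion, and removes the need to know the ground surface.

### C. The conditions are generic

Fix $f$. Take any finite-dimensional convex family of potentials $(v_0,V)$ allowed by Sec. II A that includes all the allowed quadratic ones. An example is the set of allowed polynomials up to a given degree $n\ge2$. We show that **(C1) and (C2) hold for almost every member and almost every pair of dipoles.**

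*Condition (C2).* Put $u_1=V_{aa}$ and $u_{n+1}=\Gamma(u_1,u_n)$. The Jacobian determinant of $u_1,\dots,u_f$ at $q=(1,\dots,1)$ is a polynomial in the parameters of the family.

For $V_{aa}=\frac12\sum k_iq_i^2$ with distinct $k_i>0$, we have $u_n\propto\sum_ik_i^nq_i^2$. The Jacobian is then a nonzero multiple of a Vandermonde determinant. The polynomial therefore vanishes only on a null set.

*Condition (C1).* Let $c_\nu=(\langle a,0|\nu\rangle,\langle b,0|\nu\rangle)$. Start from the member

$$
v_0=\tfrac12\sum_i\omega_i^2q_i^2+\text{const},\qquad V_{jj}=\epsilon_j-\sum_i q_i,\qquad J=0,
$$

with $\omega_1,\dots,\omega_f$ and $\epsilon_a-\epsilon_b$ rationally independent. Its levels are nondegenerate. Every $c_\nu$ is nonzero, because every mode is displaced.

Join this member to any other by $H(z)=(1-z)H^{(0)}+zH^{(1)}$, adding constants so that both ends are nonnegative. For $0<z<1$ the quadratic forms have a common domain and the resolvent is compact. The Rellich–Kato theorem [17] then gives a complete orthonormal set of eigenvectors that, with their eigenvalues, are analytic on $(0,1)$. The same holds for $\psi_0(z)$.

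Each branch $E(z)/(1-z)$ is an eigenvalue of $H^{(0)}+\frac z{1-z}H^{(1)}$. It is nondecreasing by the Hellmann–Feynman formula, so it stays bounded as $z\to0$. Its eigenvector is then bounded in the form norm of $H^{(0)}$, and a subsequence converges in norm. Testing against $\mathcal S$ shows that the limit is an eigenvector of $H^{(0)}$. The same argument, with positivity, gives $\psi_0(z)\to\psi_0(0)$.

Two identically equal branches would thus give a degenerate level at $z=0$. A branch with $c_\nu\equiv0$ would give a dark level there. Neither exists, so by analyticity degeneracy or darkness occurs for only countably many $z$.

The exceptional members form a Borel set, since the condition on each ordered level is open in the interior of the family. Integration in polar coordinates about the starting member shows that this set has measure zero.

Finally, when $c_\nu,c_\lambda\ne0$, the product $\vec p_\nu\cdot\vec p_\lambda=c_\nu^T\Theta c_\lambda$ is a nonzero polynomial in the dipoles. These countably many polynomials, and the condition on $\Theta$, exclude only a null set.

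### D. The two-mode harmonic dimer

The model of Ref. [1] has equal frequencies and is not covered by this generic statement. In mass-weighted units it reads

$$
v_0=\tfrac12\omega^2(q_a^2+q_b^2)-\omega,\qquad V_{jj}=\epsilon_j+\tfrac12\omega^2d^2-\omega^2d\,q_j ,
$$

with constant $J$. Put $\Delta=\epsilon_a-\epsilon_b$ and $\Omega=\sqrt{\Delta^2+4J^2}$. **If $J\ne0$ and $\Omega/\omega$ is not an integer, the theorem applies for all but countably many $d$ and for almost all dipoles.**

Condition (C2) is immediate for $d\ne0$. For (C1) we use the known separation into sum and difference coordinates [18]. The sum coordinate is an independent displaced oscillator, and all its Franck–Condon factors are nonzero. The difference coordinate has the Hamiltonian

$$
H_\perp=\omega\,\hat b^\dagger\hat b+h_{\rm el}+g\,\sigma_z(\hat b+\hat b^\dagger),\qquad
h_{\rm el}=\tfrac12\Delta\sigma_z+J\sigma_x,\qquad g=-\tfrac12\omega^{3/2}d .
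$$

Its eigenvalues and eigenvectors are analytic in $g$. Second-order perturbation theory gives

$$
E_{\pm,n}=n\omega\pm\frac\Omega2+g^2\left[C_\pm\pm\frac{8J^2\,n}{\Omega(\Omega^2-\omega^2)}\right]+O(g^3),
$$

with $C_\pm$ independent of $n$. No difference of two distinct branches is identically a multiple of $\omega$. The levels of $H$ are therefore nondegenerate outside a countable set of $g$.

Let $\chi_k\in\mathbb R^2$ be the component of the eigenvector $(\pm,n)$ on the Fock state $k$. For $k<n$ it is $O(g^{n-k})$, and to leading order

$$
\chi_k=-g\sqrt{k+1}\,\big[(k-n)\omega+h_{\rm el}\mp\tfrac12\Omega\big]^{-1}\sigma_z\,\chi_{k+1}.
$$

The bracket has the nonzero eigenvalues $(k-n)\omega$ and $(k-n)\omega\mp\Omega$. The leading coefficient of $\chi_0$ is thus a product of invertible matrices acting on a nonzero vector. So $\chi_0$ vanishes for only countably many $g$. The last paragraph of Sec. V C completes the proof.

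### E. Finitely many noisy measurements

Part (ii) also justifies fitting. Let a dimer satisfying (C1) and (C2) belong to a compact family, formed by the convex hull of finitely many $f$-mode potentials and a compact set of dipoles.

Take a sequence of delay triples that is dense in the positive octant. At stage $n$, measure the first $n$ triples with error at most $\delta_n$, where $\delta_n\to0$. Choose any member that fits these values within $\delta_n$. **Every limit point of the fitted parameters is equivalent to the true dimer.**

To prove this, note that the signal is continuous in the parameters. The propagators converge strongly because the Hamiltonians converge on the common core $\mathcal S$, and $\psi_0$ converges by uniform confinement. A limit point therefore reproduces the signal on a dense set of delays, and by continuity on all delays. Part (ii) applies.

## VI. Conclusions

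For a generic dimer, three isotropic four-pulse interferograms determine the entangled wavefunction and the whole ground and one-exciton Hamiltonian. The reference surface required by earlier reconstruction schemes is unnecessary, because the energy-gap operators and their commutators supply the nuclear coordinates. The recovered Hamiltonian also fixes the transfer dynamics for every vibrational preparation, which is the control question raised in Ref. [1].

The result has the following limits.

- It assumes identical closed dimers at zero temperature, bound analytic surfaces, constant dipoles and impulsive pulses.
- A homodimer with exact exchange symmetry, including equal dipole lengths, has perpendicular lines and is not covered.
- Equation (10) is inverted by dividing by line amplitudes, so weak lines amplify noise. Section V E proves convergence of fits but gives no rate.
- No numerical or experimental test is reported.

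Quantitative stability, vibrational relaxation and static disorder remain open.
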